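# A short proof of the multi-dimensional Lamperti and Matsumoto–Yor theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Rapenne, Sabot and Zeng proved a Lamperti relation, an opposite drift theorem and a conditional Matsumoto–Yor theorem for Brownian motions interacting through a weighted graph. We give a short, self-contained proof of all three. A single nonnegative local martingale confines the process to a random compact set. Girsanov's theorem then shows that the interaction only reweights independent Brownian motions by a function of their total quadratic variations. The three theorems follow from this formula.

## 1. The theorem and its history

Let $V$ be a finite set and $W$ a symmetric $V\times V$ matrix with nonnegative entries, diagonal entries being allowed. Let $\theta\in(0,\infty)^V$ and $\eta\in[0,\infty)^V$. Operations and inequalities on vectors are componentwise, and a vector also stands for the corresponding diagonal matrix. Put
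$$K_t=I-tW,\qquad D=\{t\in[0,\infty)^V:\ I-\sqrt t\,W\sqrt t\text{ is positive definite}\}.$$
For $x\in\mathbb R^V$ and $t\in D$, put
$$\psi(x,t)=K_t^{-1}(x+t\eta),\qquad b(x,t)=W\psi(x,t)+\eta .$$

Let $B$ be a standard Brownian motion in $\mathbb R^V$. The interacting Brownian motions of Sabot and Zeng [SZ] solve
$$dX_i=\mathbf 1_{u<\tau_i}\big(dB_i-b_i(X(u),u\wedge\tau)\,du\big),\qquad X(0)=\theta, \tag{1}$$
where $\tau_i$ is the first zero of $X_i$. The exponential version of this system is
$$d\rho_i=dB_i-\big(\tfrac12+e^{\rho_i}b_i(e^\rho,T)\big)du,\qquad dT_i=e^{2\rho_i}du,\qquad (\rho,T)(0)=(\log\theta,0). \tag{2}$$
Write $H_\beta=2\beta-W$, let $H_\beta>0$ mean that $H_\beta$ is positive definite, and define the measure
$$\nu^\eta(d\beta)=\mathbf 1_{H_\beta>0}\Big(\frac2\pi\Big)^{|V|/2}
\exp\Big(-\tfrac12\langle\theta,H_\beta\theta\rangle-\tfrac12\langle\eta,H_\beta^{-1}\eta\rangle+\langle\eta,\theta\rangle\Big)\frac{\prod_i\theta_i}{\sqrt{\det H_\beta}}\,d\beta .$$

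**Theorem** ([GRSZ, Theorems 2.1, 2.2 and 2.3]).

**(I) Lamperti relation.** Equations (1) and (2) have pathwise unique strong solutions, defined for all times. If $X$ solves (1), then almost surely $U_i(t)=\int_0^tX_i(r)^{-2}dr$ is a bijection from $[0,\tau_i)$ onto $[0,\infty)$. With $T_i=U_i^{-1}$ and $\rho_i=\log X_i\circ T_i$, the pair $(\rho,T)$ solves (2) for some standard Brownian motion.

**(II) Opposite drift.** Let $(\rho,T)$ solve (2). Then $T(\infty)=\lim_{u\to\infty}T(u)$ is finite, and $1/(2T(\infty))$ has law $\nu^\eta$. There is a standard Brownian motion $B^*$ in $\mathbb R^V$, independent of $T(\infty)$, such that
$$\rho_i(u)=\log\theta_i+B_i^*(u)+\frac u2+\log\frac{T_i(\infty)-T_i(u)}{T_i(\infty)} . \tag{3}$$
Given $T(\infty)$, the processes $(\rho_i,T_i)$, $i\in V$, are independent.

**(III) Matsumoto–Yor process.** Let $Z=Te^{-\rho}$, with natural filtration $(\mathcal Z_u)$.

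* (a) $Z$ has independent components and is independent of $T(\infty)$.
* (b) For $u>0$, the conditional law of $1/(2T(u))$ given $\mathcal Z_u$ is $\nu^{\eta+1/Z(u)}$.
* (c) For $u>0$, $\mathcal Z_u\subsetneq\sigma(\rho(v),\,v\le u)$.
* (d) $dZ_i=Z_i\,d\widehat B_i+(\theta_i+Z_i)\,du$ for a standard Brownian motion $\widehat B$.

### Previous proofs

The one-dimensional versions of (II) and (III) are due to Matsumoto and Yor [MY1, MY2]. Parts (I) and (II) first appeared in [GSZ], an earlier version of [GRSZ]. I know of no other proofs in the multi-dimensional case; the recent paper [S] quotes these results from [GRSZ]. The proofs in [GRSZ] rest on four inputs:

1. The total mass and Laplace transform of $\nu^\eta$ [STZ, LW].
2. The theorem of [SZ] that (1) is well posed and that its solution is a $\nu^\eta$-mixture of independent three-dimensional Bessel bridges.
3. A way of handling a different time change in each coordinate. Their first proof uses a strong Markov property at multi-parameter stopping times. Their second uses two Girsanov transformations and a change of variables in an integral against $\nu^\eta$.
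4. For (III), the one-dimensional theorem of [MY2].

The paper [GRSZ] also derives an intertwining relation and an identity in law as consequences of the theorem. Those deductions are not repeated here.

### What is new

The new contribution is the proof, which uses none of these four inputs. It needs only textbook stochastic calculus [RY]: local solvability of SDEs with smooth coefficients, Itô's formula, the theorems of Girsanov, Lévy and Dambis–Dubins–Schwarz, and the Brownian first-passage law. There are two main simplifications.

* We prove first, and directly, that (1) and (2) have *the same density* with respect to their non-interacting versions (Proposition 4). The different time changes then cause no difficulty. No integral against $\nu^\eta$ is computed. The fact that $\nu^\eta$ has mass one and the hitting-time law of [SZ] are by-products.
* The conditional law in (III) follows from the independence in (II), using one bounded exponential martingale and Bayes' formula.

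Several ingredients are borrowed, and each is reproved below. The martingale property of $\psi$ along (1) is in [SZ, Lemma 1]. Up to an elementary factor, the function $h$ below is the outcome of the integration in the second proof of [GRSZ]. The path transformation (10) is that of [MY1]. In dimension one, the idea that reweighting by a function of $T(\infty)$ preserves the law of $Z$ appears in Baudoin's work [B].

## 2. The interaction is a change of measure

For a positive function $f(x,t)$, consider the equation
$$dx_i=a_i\,dB_i+\partial_{x_i}\log f(x,T)\,dT_i,\qquad dT_i=a_i^2\,du,\qquad (x,T)(0)=(\theta,0). \tag{$E_f$}$$
We use two choices of $a$:

* the *natural clock* $a_i=\mathbf 1_{u<\tau_i}$, where $\tau_i$ is the first zero of $x_i$;
* the *Lamperti clock* $a_i=x_i$.

In both cases $T$ is a functional of $x$. All laws below are laws of $x$ on path space, whose canonical filtration is $(\mathcal F_u)$.

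For $f=1$ the solution is the *free process*. It is $x_i=\theta_i+B_i(u\wedge\tau_i)$ in the natural clock and $x_i=\theta_ie^{B_i(u)-u/2}$ in the Lamperti clock. Call its law $Q$. In either clock, $x(\infty)=0$ and $T(\infty)$ is finite, $Q$-almost surely.

Let $O$ be a relatively open subset of $\mathbb R^V\times[0,\infty)^V$ containing $(\theta,0)$. Call $f$ *caloric* on $O$ if it is smooth and positive there and
$$\partial_{t_i}f+\tfrac12\partial_{x_i}^2f=0\quad\text{for each } i\in V .$$
Because there is one equation for each coordinate, the choice of clock does not matter in the following standard Doob transform.

**Lemma 1.** *Let $f$ be caloric on $O$, and let $P$ be the law of a solution of $(E_f)$ defined for all times. For $0<u\le\infty$, let $\Omega_u$ be the event that $\{(x,T)(v):v<u\}$ lies in a compact subset of $O$. Then, for $\Gamma\in\mathcal F_u$,*
$$P(\Gamma\cap\Omega_u)=E_Q\Big[\mathbf 1_{\Gamma\cap\Omega_u}\frac{f(x(u),T(u))}{f(\theta,0)}\Big].$$

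*Proof.* Take relatively open sets $O_n\ni(\theta,0)$ that increase to $O$ and have compact closure in $O$. Let $\sigma_n$ be the exit time of $(x,T)$ from $O_n$. With $\ell_i=\partial_{x_i}\log f(x,T)$, Itô's formula and the caloric equations give
$$d\log f(x,T)=\sum_i a_i\ell_i\,dB_i+\tfrac12\sum_i a_i^2\ell_i^2\,du .$$
Thus $M_v=f(\theta,0)/f\big((x,T)(v\wedge\sigma_n)\big)$ is the stochastic exponential of $-\sum_i\int_0^{v\wedge\sigma_n}a_i\ell_i\,dB_i$. It is bounded and bounded away from zero.

Reweight the underlying probability by $M_\infty$. By Girsanov's theorem, $dx_i=a_i\,dB_i'$ up to time $\sigma_n$, where $B'$ is a Brownian motion under the new measure. So $x$ is then the free process up to $\sigma_n$. Undoing the reweighting gives the stated formula with $\{\sigma_n\ge u\}$ in place of $\Omega_u$. These events increase to $\Omega_u$. ∎

We need two elementary facts about $D$. The nonnegative matrices $tW$ and $\sqrt t\,W\sqrt t$ have the same eigenvalues. By Perron–Frobenius, $t\in D$ exactly when $tW$ has spectral radius less than $1$. This gives the first fact below. The second holds because a nonsingular limit of positive definite matrices is positive definite.

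* **(D1)** If $t\in D$, then $K_t^{-1}=\sum_{k\ge0}(tW)^k\ge I$ entrywise, and every $s$ with $0\le s\le t$ belongs to $D$.
* **(D2)** For each $c>0$, the set $\{t\in D:\ \sum_it_i\le c,\ \det K_t\ge1/c\}$ is compact.

Write $R=K_t^{-1}$. The series shows that $WR$ and $Rt$ are symmetric and that $R^{\mathsf T}=I+WRt$. In particular $b=WRx+R^{\mathsf T}\eta$. Define
$$h(x,t)=h_\eta(x,t)=(\det K_t)^{-1/2}\exp\Big(-\tfrac12\langle x,WRx\rangle-\langle\eta,Rx\rangle-\tfrac12\langle\eta,Rt\eta\rangle\Big). \tag{4}$$

**Lemma 2.** *The function $h$ is caloric on $\mathbb R^V\times D$, and $\nabla_x\log h=-b$.*

*Proof.* From (4), $\nabla_x\log h=-b$ and $\partial_{x_i}^2\log h=-(WR)_{ii}$. Let $\Pi_i$ be the projection on the $i$-th coordinate. Then
$$\partial_{t_i}R=R\,\Pi_iWR,\qquad \partial_{t_i}(Rt)=R\,\Pi_iR^{\mathsf T},\qquad \partial_{t_i}\log\det K_t=-(WR)_{ii}.$$
Therefore
$$\partial_{t_i}\log h=\tfrac12(WR)_{ii}-\tfrac12\big((WRx)_i+(R^{\mathsf T}\eta)_i\big)^2=-\tfrac12\partial_{x_i}^2\log h-\tfrac12(\partial_{x_i}\log h)^2,$$
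which is the caloric equation. ∎

So (1) is $(E_h)$ in the natural clock, with $x=X$ and $T(u)=u\wedge\tau$. By Itô's formula, (2) is $(E_h)$ in the Lamperti clock, with $x=e^\rho$. The next lemma is the key step.

**Lemma 3 (confinement).** *Equations (1) and (2) have pathwise unique strong solutions for all times. Almost surely, the whole path of $(x,T)$ lies in a compact subset of $\mathbb R^V\times D$.*

*Proof.* The coefficients of (2) are smooth on $\mathbb R^V\times D$. So are those of (1) between consecutive absorption times, of which there are at most $|V|$. Each equation therefore has a pathwise unique strong solution up to a lifetime $\zeta$. If $\zeta<\infty$, then $(X,T)$, respectively $(\rho,T)$, leaves every compact subset of $\mathbb R^V\times D$.

On $[0,\zeta)$, let $\psi=\psi(x,T)$. Differentiating $K_T\psi=x+T\eta$ gives
$$K_T\,d\psi=dx+(dT)(W\psi+\eta)=a\,dB .$$
Hence $S=\sum_i\psi_i$ is a continuous local martingale on $[0,\zeta)$, with
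$$d\langle S\rangle=\sum_jc_j^2\,dT_j,\qquad c_j=\sum_i(K_T^{-1})_{ij}.$$
By (D1), $c_j\ge1$ and $\psi\ge x\ge0$, so $S\geq 0$. By Dambis–Dubins–Schwarz, $S$ is a Brownian motion run with the clock $\langle S\rangle$. Brownian motion does not stay nonnegative forever. Consequently $\langle S\rangle$ and $S$ are almost surely bounded on $[0,\zeta)$.

These two quantities control the whole process. With $w=\max_{i,j}W_{ij}$, we have $(WK_T^{-1})_{jj}\le wc_j\le wc_j^2$. Thus
$$0\le x_i\le S,\qquad \sum_jT_j\le\langle S\rangle,\qquad -\log\det K_T=\sum_j\int_0^{\cdot}(WK_T^{-1})_{jj}\,dT_j\le w\langle S\rangle .$$
By (D2), $(x,T)$ stays in a compact subset of $\mathbb R^V\times D$ on $[0,\zeta)$. For (1), this forces $\zeta=\infty$. For (2), it shows that the drift of $\rho$ is bounded on $[0,\zeta)$. So $\rho$ cannot explode in finite time, and again $\zeta=\infty$. ∎

From now on, $P$ is the law of the solution of $(E_h)$. Set
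$$F_\eta(t)=\mathbf 1_D(t)\,\frac{h_\eta(0,t)}{h_\eta(\theta,0)} .$$

**Proposition 4.** *In either clock, for $0<u\le\infty$,*
$$\frac{dP}{dQ}\Big|_{\mathcal F_u}=\mathbf 1_D(T(u))\,\frac{h(x(u),T(u))}{h(\theta,0)}. \tag{5}$$
*In particular,*
$$P=F_\eta(T(\infty))\cdot Q. \tag{6}$$

*Proof.* Apply Lemma 1 to $h$. By Lemma 3, $P(\Omega_u)=1$. Under $Q$, the path $(x,T)$ is continuous on $[0,\infty]$ and $T$ is nondecreasing. So (D1) gives $\Omega_u=\{T(u)\in D\}$, $Q$-almost surely. ∎

## 3. Proof of (I)

Existence and uniqueness were proved in Lemma 3. In this section, superscripts $N$ and $L$ indicate the natural and Lamperti clocks.

We first recall the classical Lamperti relation for the free process. Under $Q^L$, the $x_i$ are independent positive martingales that tend to $0$ and have brackets $T_i$. By Dambis–Dubins–Schwarz, $x_i=X_i\circ T_i$ for a Brownian motion $X_i$ started at $\theta_i$. Its first zero is necessarily $\tau_i=T_i(\infty)$. The stopped path $X_i(\cdot\wedge\tau_i)$ is a functional of $x_i$, so the stopped paths are independent and have joint law $Q^N$. The substitution $r=T_i(v)$ gives $U_i(T_i(u))=u$.

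Thus, $Q^N$-almost surely, each $U_i$ is a bijection from $[0,\tau_i)$ onto $[0,\infty)$. Moreover, the map
$$\Lambda:X\mapsto(X_i\circ U_i^{-1})_{i\in V}$$
sends $Q^N$ to $Q^L$, turning $U_i^{-1}$ into $T_i$ and $\tau$ into $T(\infty)$.

By (6), $\Lambda$ is also defined $P^N$-almost surely, and it sends
$$P^N=F_\eta(\tau)\cdot Q^N\qquad\text{to}\qquad F_\eta(T(\infty))\cdot Q^L=P^L .$$
So $\log\Lambda(X)$ has the law of the solution $\rho$ of (2). Equation (2) expresses $B$ as an adapted functional of $\rho$. Applied to $\log\Lambda(X)$, this functional gives the required Brownian motion. ∎

## 4. Proof of (II)

From here on we use the Lamperti clock. For $x,t\in(0,\infty)^V$, let
$$p(x,t)=\prod_i\frac{x_i}{\sqrt{2\pi t_i^3}}\,e^{-x_i^2/(2t_i)} .$$
This is a product of Brownian first-passage densities. It satisfies $\partial_{t_i}p=\frac12\partial_{x_i}^2p$, and its Laplace transform is the classical one:
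$$\int p(x,t)\,e^{-\frac12\langle c,tc\rangle}\,dt=e^{-\langle c,x\rangle},\qquad c\in[0,\infty)^V. \tag{7}$$
For $\beta=1/(2t)$ we have $K_t=tH_\beta$, $Rt=H_\beta^{-1}$ and $|dt_i/d\beta_i|=2t_i^2$. Also, $t\in D$ if and only if $H_\beta>0$. Substituting in (4) shows that
$$t\mapsto 1/(2t)\quad\text{sends}\quad F_\eta(t)\,p(\theta,t)\,dt\quad\text{to}\quad\nu^\eta. \tag{8}$$

We now condition the free process on $T(\infty)$. Let
$$\xi(u)=\theta e^{B(u)+u/2},\qquad A(u)=\int_0^u\xi(v)^2\,dv. \tag{9}$$
Each $A_i$ tends to infinity. Fix $s\in(0,\infty)^V$, and let $Q_s$ be the law of
$$x=\frac{\xi}{1+A/s}. \tag{10}$$
Integrating $x^2$ gives $T=A/(1+A/s)$. Hence $T(u)<s$ for finite $u$, and
$$T(\infty)=s,\qquad x=\xi\,(1-T/s),\qquad T/x=A/\xi. \tag{11}$$
Since $d\xi_i=\xi_i(dB_i+du)$, the middle identity gives
$$dx_i=x_i\,dB_i+\Big(\frac1{x_i}-\frac{x_i}{s_i-T_i}\Big)dT_i .$$
This is $(E_f)$ for $f(x,t)=p(x,s-t)$, which is caloric on $\{x>0,\ 0\le t<s\}$. For finite $u$ and $\Gamma\in\mathcal F_u$, Lemma 1 yields
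$$p(\theta,s)\,Q_s(\Gamma)=E_Q\big[\mathbf 1_\Gamma\,\mathbf 1_{T(u)<s}\;p(x(u),s-T(u))\big].$$
Integrate over $s$, using (7) with $c=0$. This gives $Q=\int Q_s\,p(\theta,s)\,ds$ on every $\mathcal F_u$, and hence on $\mathcal F_\infty$. Since $T(\infty)=s$ under $Q_s$, formula (6) becomes
$$P=\int Q_s\;F_\eta(s)\,p(\theta,s)\,ds .$$

So under $P$, the vector $T(\infty)$ has density $F_\eta(s)p(\theta,s)$, and $Q_s$ is the conditional law of $x$ given $T(\infty)=s$. By (8), $1/(2T(\infty))$ has law $\nu^\eta$. In particular, $\nu^\eta$ is a probability measure.

Define $B^*$ as a functional of the path by (3). By (11), under $Q_s$ it is the Brownian motion $B$ of (9). Its conditional law given $T(\infty)=s$ is therefore Wiener measure for every $s$. Hence $B^*$ is a standard Brownian motion independent of $T(\infty)$. Finally, the coordinates are independent under $Q_s$ by construction. ∎

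## 5. Proof of (III)

**(a)** By the last identity in (11),
$$Z_i(u)=\theta_i\,e^{-B_i^*(u)-u/2}\int_0^ue^{2B_i^*(v)+v}\,dv .$$
With (II), this proves (a). It also shows that the law of $Z$ does not depend on $(W,\eta)$. Since $Q$ is the case $W=0$, $\eta=0$, statement (a) holds under $Q$, and $Z$ has the same law under $P$ and $Q$.

**(b)** We work first under $Q$. For $\lambda\in[0,\infty)^V$, the process
$$M_u=\exp\big(-\langle\lambda,x(u)\rangle-\tfrac12\langle\lambda,T(u)\lambda\rangle\big)$$
is a bounded martingale. Its limit is a function of $T(\infty)$, so it is independent of $Z$ by (a). Hence
$$E_Q[M_u\mid\mathcal Z_u]=E_Q[M_\infty\mid\mathcal Z_u]=M_0 .$$
Fix $u>0$ and put $y=1/Z(u)$, so that $x(u)=T(u)y$. The last identity reads
$$E_Q\Big[\exp\Big(-\sum_i\big(\lambda_iy_i+\tfrac12\lambda_i^2\big)T_i(u)\Big)\,\Big|\,\mathcal Z_u\Big]=e^{-\langle\lambda,\theta\rangle}. \tag{12}$$
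For a regular conditional law, (12) holds almost surely for all rational $\lambda$, and then for all $\lambda\ge0$ by continuity. The map $\lambda_i\mapsto\lambda_iy_i+\lambda_i^2/2$ sends $[0,\infty)$ onto itself, so (12) determines the conditional Laplace transform of $T(u)$. By (7) with $c=y+\lambda$, the conditional density of $T(u)$ under $Q$ is therefore
$$q_y(t)=p(\theta,t)\,e^{\langle\theta,y\rangle-\frac12\langle y,ty\rangle}.$$

Now pass to $P$. By (5) and Bayes' formula, the conditional density of $T(u)$ given $\mathcal Z_u$ is proportional to
$$\mathbf 1_D(t)\,\frac{h_\eta(ty,t)}{h_\eta(\theta,0)}\,q_y(t). \tag{13}$$
Since $tWRt=Rt-t$, definition (4) gives
$$h_\eta(ty,t)=h_{\eta+y}(0,t)\,e^{\frac12\langle y,ty\rangle},\qquad h_\eta(\theta,0)=h_{\eta+y}(\theta,0)\,e^{\langle\theta,y\rangle}.$$
The exponential factors cancel, and (13) equals $F_{\eta+y}(t)\,p(\theta,t)$. This is a probability density by (II), applied with $\eta+y$ in place of $\eta$. Now (8) proves (b).

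**(c)** The inclusion is clear. The vector $T(u)$ is a functional of $(\rho(v))_{v\le u}$. By (b) it has a density given $\mathcal Z_u$, so it is not $\mathcal Z_u$-measurable.

**(d)** We construct $\widehat B$ as a functional of $Z$, so we may work under $Q$. Differentiating (12) at $\lambda=0$, which the exponential tails of $q_y$ allow, gives
$$E_Q[x(u)\mid\mathcal Z_u]=\theta. \tag{14}$$
Itô's formula for $Z_i=T_i/x_i$ gives $dZ_i=-Z_i\,dB_i+(x_i+Z_i)\,du$. Thus
$$N_i(u):=Z_i(u)-\int_0^u(\theta_i+Z_i)\,dv=-\int_0^uZ_i\,dB_i+\int_0^u(x_i-\theta_i)\,dv .$$
The stochastic integral is a martingale, because $E_Q[Z_i(u)^2]$ is locally bounded by the formula in (a). By (14), $E_Q[x_i(v)-\theta_i\mid\mathcal Z_u]=0$ for $v\ge u$. So $N$ is a continuous $(\mathcal Z_u)$-martingale, with $d\langle N_i,N_j\rangle=\delta_{ij}Z_i^2\,du$.

Since $Z_i(u)>0$ for $u>0$, we may set $\widehat B_i=\int_0^\cdot dN_i/Z_i$. By Lévy's characterization, $\widehat B$ is a standard Brownian motion. The identity $dN_i=Z_i\,d\widehat B_i$ is (d). ∎
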